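\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ann}{{\mathbb A}}
\newcommand{\Vop}{\mathbf{\Lambda}}
\newcommand{\Lop}{{\mathbf L}}
\newcommand{\Pop}{{\mathbf P}}
\newcommand{\Top}{{\mathbf T}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\hDelta}{\varDelta}
\newcommand{\kernel}{\mathrm{k}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\diffs}{\mathrm{ds}}
\newcommand{\diffA}{\mathrm{dA}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\e}{\mathrm e}
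\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Off-spectral asymptotics by a shift of contours]
{Off-spectral asymptotics of Bergman kernels by a shift of contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm and Wennman showed that for exponentially varying weights in the
plane, the normalized partial Bergman kernel rooted at an off-spectral point
has a complete asymptotic expansion, valid in the off-spectral component of
that point and slightly beyond it. We give a short proof of their theorem.
By Cauchy's theorem, the weighted inner product over a band around the
interface equals an integral over the interface itself, in which the test
function is not differentiated. Taylor's formula and one explicit linear
recursion then produce a kernel which reproduces to any given order, and a
standard $\bar\partial$-correction finishes the proof. Neither the orthogonal
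foliation flow nor a soft Riemann--Hilbert problem is needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Bergman kernels near a spectral interface}
For large $m$, the Bergman density of a weight $\e^{-2mQ}$ concentrates on a
closed subset of the plane, the spectrum. Holes appear in the spectrum where
$Q$ fails to be subharmonic, and around a point where the functions are
required to vanish to high order. The normalized kernel rooted in such a hole
has its mass spread along the whole boundary of the hole, so its asymptotics
is a non-local matter. The complete expansion was found by Hedenmalm and
Wennman \cite{HWoff}, who deduced from it the error function profile of the
density at the interface. The purpose of this article is to prove their
expansion by elementary means.

\subsection{Root functions and the obstacle problem}
We write $\hDelta=\partial\bar\partial$, and normalize area $\diffA$ and arc
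length $\diffs$ so that the unit disk $\D$ and the unit circle $\T$ have
measure $1$. Fix a potential $Q:\C\to\R$ and a point $w_0\in\C$. The norm
and inner product of $L^2(\C,\e^{-2mQ}\diffA)$ carry the subscript $mQ$, and
$A^2_{mQ,n}$ is the subspace of entire functions which vanish to order at
least $n$ at $w_0$. The \emph{root function} $\kernel_{m,n}$ is the element of
the unit ball of $A^2_{mQ,n}$ which maximizes $\Re f^{(n)}(w_0)$; it is taken
to be $0$ if the maximum is $0$. In particular,
$\kernel_{m,0}=K_m(w_0,w_0)^{-1/2}K_m(\cdot,w_0)$, where $K_m$ is the Bergman
kernel of $A^2_{mQ,0}$.

For $\tau\ge0$, let $\hat Q_\tau$ be the supremum of the subharmonic
functions on $\C$ which lie below $Q$ and are at most
$\tau\log|z-w_0|+\Ordo(1)$ near $w_0$. The \emph{spectrum} is the contact set
$\calS_\tau=\{\hat Q_\tau=Q\}$.

\begin{defn}\label{def:adm}
Let $I=[\tau_0,\tau_1]$, where $0\le\tau_0\le\tau_1<+\infty$. We call $Q$
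\emph{$(I,w_0)$-admissible} if the following conditions hold.
\begin{enumerate}[(i)]
\item $Q\in C^2(\C)$ and $\liminf_{|z|\to\infty}Q(z)/\log|z|>0$.
\item For each $\tau\in I$, the point $w_0$ lies in a component $\Omega_\tau$
of $\C\setminus\calS_\tau$ which is the interior of a real-analytic Jordan
curve $\Gamma_\tau$. Near $\Gamma_\tau$, the potential is real-analytic with
$\hDelta Q>0$.
\item The curves $\Gamma_\tau$ have homeomorphic parametrizations by $\T$
which are jointly continuous on $I\times\T$.
\item For each $\tau\in I$, the curve $\Gamma_\tau$ has the spectrum on its
outer side, that is, $\Omega_\tau\cup\calS_\tau$ is a neighborhood of
$\Gamma_\tau$.
\end{enumerate}
\end{defn}

\begin{rem}
Conditions (i)--(iii) are a slightly weakened form of
\cite[Definition~1.6.1]{HWoff}. Condition (iv) is tacit in \cite{HWoff}: the
$\bar\partial$-estimate stated there (Proposition~2.5.1) requires data
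supported in $\calS_\tau$, and it is applied to data supported in a band just
outside $\Gamma_\tau$. In Subsection~\ref{ss:touch} we show that (iv) is
automatic for $\tau<\tau_1$, and that for $\tau=\tau_1$ the expansion can be
false without it.
\end{rem}

\subsection{Background on the earlier proofs}
The proof in \cite{HWoff} rests on the orthogonal foliation flow, which was
introduced in \cite{HW} for planar orthogonal polynomials. This is a family
of loops depending on $m$, constructed together with the expansion by a
nonlinear recursion in two indices. Laplace's method also appears in these
papers, but it serves to compute the coefficients once the expansion is known
to exist; see the discussion in \cite[\S1.5]{Hsoft}.

The simplest earlier argument that we know of is Hedenmalm's soft
Riemann--Hilbert method \cite{Hsoft}, written for orthogonal polynomials. One
guesses the form of the Cauchy potential of the polynomial, as an error
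function term plus a Gaussian term. This leads to three coupled unknown
series, which are found by alternating between a jump problem on the interface
and a division problem near it. The method gives very good remainder bounds,
recently improved to exponential ones \cite{Hadd}. A nonlinear variant for
the Laplacian is developed in \cite{HWber}, where an adaptation to off-spectral
points is suggested. Giandinoto and Wennman \cite{GW} take another route,
through approximate resolutions of the identity; it uses the leading term
from \cite{HW} and the bulk expansion of the Bergman kernel as input.

For special weights, such as a Gaussian with point charges, it is well known
that planar orthogonality can be turned into orthogonality on a contour
\cite{BBLM,LY,BKP}. The version closest to ours is that of Berezin, Kuijlaars
and Parra \cite{BKP}, who put $\bar z=r^2/z$ on the circle $|z|=r$ and deform
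all these circles to one contour. Our observation is that this device works
for a general potential, in a thin band around the interface, and that it
removes the main difficulty of the theorem.

\subsection{Off-spectral asymptotics of root functions}
\mbox{}\smallskip

\noindent{\sc Notation.}
Let $\varphi_\tau:\Omega_\tau\to\D$ be the Riemann map with
$\varphi_\tau(w_0)=0$ and $\varphi_\tau'(w_0)>0$. Let $\calQ_\tau$ be the
bounded holomorphic function on $\Omega_\tau$ with $\Re\calQ_\tau=Q$ on
$\Gamma_\tau$ and $\calQ_\tau(w_0)\in\R$. Both continue analytically across
$\Gamma_\tau$. Given $A>0$, we put
\[
\Omega_{\tau,m}=\{z\in\C:\ \dist(z,\Omega_\tau)<A\epsilon_m\},\qquad
\epsilon_m=m^{-\frac12}(\log m)^{\frac12}.
\]

\begin{thm}[Hedenmalm--Wennman]\label{thm:main}
Let $Q$ be $(I,w_0)$-admissible. For $\tau\in I$ there are a neighborhood
$\Omega_\tau^\circledast$ of $\bar\Omega_\tau$ and bounded holomorphic
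functions $\calB_{0,\tau},\calB_{1,\tau},\ldots$ on it with the following
property. For every positive integer $\kappa$ and every $A>0$, as
$m\to+\infty$ with $\tau=n/m\in I$, we have
$\Omega_{\tau,m}\subset\Omega_\tau^\circledast$ and
\begin{equation}\label{eq:main}
\kernel_{m,n}=m^{\frac14}(\varphi_\tau')^{\frac12}\varphi_\tau^n\,
\e^{m\calQ_\tau}\bigg\{\sum_{j=0}^{\kappa}m^{-j}\calB_{j,\tau}
+\Ordo(m^{-\kappa-1})\bigg\},
\end{equation}
uniformly on $\Omega_{\tau,m}$ and in $\tau$. The function $\calB_{0,\tau}$ is
zero-free, positive at $w_0$, and
\[
|\calB_{0,\tau}|=\pi^{-\frac14}(\hDelta Q)^{\frac14}
\quad\text{on }\Gamma_\tau.
\]
If $A$ is large enough, then also
\begin{equation}\label{eq:mass}
\int_{\Omega_{\tau,m}}|\kernel_{m,n}|^2\e^{-2mQ}\diffA=1+\Ordo(m^{-\kappa}).
\end{equation}
\end{thm}

\noindent{\sc Commentary.}
{\sc(a)} This is \cite[Theorem~1.6.2]{HWoff}. The case $I=\{0\}$ is the
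expansion of the normalized Bergman kernel, \cite[Theorem~1.4.1]{HWoff}.

\noindent{\sc(b)} The proof also computes the coefficients; see
\eqref{eq:Lk}, \eqref{eq:rec} and \eqref{eq:Bj}.

\noindent{\sc(c)} As in \cite{HWoff}, the order $\kappa$ is arbitrary but
fixed. We do not pursue the finer remainder bounds which \cite{Hsoft,Hadd}
obtain for orthogonal polynomials.

\subsection{A guide to the proof}
After a conformal change of variables, the weight is a Gaussian ridge along
$\T$. We look for a holomorphic $F$ whose inner product with any holomorphic
$g$ is nearly a fixed multiple of $\overline{g(0)}$. If Laplace's method is
applied to this inner product as it stands, the remainder contains derivatives
of $g$. Each of them may cost a factor $m^{1/2}$, which is all that each step
of the expansion gains. We therefore first shift the circles of integration so
that $g$ is evaluated on $\T$ only (Lemma~\ref{lem:shift}). The radial integral
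then no longer involves $g$, and Taylor's formula expands it
(Lemma~\ref{lem:taylor}). The only unknown is $F$, and its coefficients are
read off one at a time (Proposition~\ref{prop:repr}). These three short steps
take the place of the foliation in \cite{HWoff}, and of the Cauchy potential,
the two auxiliary series and the division problem in \cite{Hsoft}.

The remaining ingredients are standard. The change of variables, the use of
an outer function to solve the equations on $\T$, and the
$\bar\partial$-correction come from \cite{HW,HWoff}. The passage from an
approximately reproducing kernel to the true one follows the pattern of
Berman, Berndtsson and Sj\"ostrand \cite{BBS}. All these steps are carried out
in Section~\ref{s:proof}, which is a complete proof for fixed $\tau$.
Section~\ref{s:compl} treats more general area forms, supplies a compactness
argument needed for uniformity in $\tau$, and discusses condition (iv).

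\section{The expansion of the root functions}\label{s:proof}

Below, $c$ and $C$ denote positive constants. Like all implied constants, they
are independent of $m$, of $\tau\in I$, and of the test functions $f$ and $g$.
The parameter $m$ is large.

\subsection{Two classical tools}
From the theory of the obstacle problem (see, e.g., \cite{HM}) we use that
$\hat Q_\tau$ is subharmonic, that it is $C^1$-smooth off $w_0$, and that
$\hat Q_\tau-\tau\log|z-w_0|$ is harmonic off $\calS_\tau$. Since
$\hat Q_\tau\le Q$, the gradients of $\hat Q_\tau$ and $Q$ agree on
$\calS_\tau$. Comparing boundary values, we also get
\begin{equation}\label{eq:Qhat}
\hat Q_\tau=\Re\calQ_\tau+\tau\log|\varphi_\tau|\quad\text{on }\bar\Omega_\tau.
\end{equation}

The second tool is H\"ormander's estimate \cite{Horm}. \emph{Let $\phi$ be
subharmonic on $\C$, let $v\in C_c^\infty(\C)$, and suppose that $\phi$ is
$C^2$-smooth with $\hDelta\phi>0$ near the support of $v$. Then
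$\bar\partial u=v$ has a solution with}
\begin{equation}\label{eq:horm}
\int_\C|u|^2\e^{-\phi}\diffA\le\int_\C|v|^2\frac{\e^{-\phi}}{\hDelta\phi}\diffA.
\end{equation}
It is often stated for smooth strictly subharmonic $\phi$, as in \cite{Bern}.
To get the form above, mollify $\phi$, add $\varepsilon|z|^2$, and take a weak
limit of the solutions as these weights decrease to $\phi$.

\subsection{Canonical positioning}
Put $\psi_\tau=\varphi_\tau^{-1}$ and $q_\tau=\calQ_\tau\circ\psi_\tau$.

\begin{lem}\label{lem:collar}
There is an $\eta>1$ such that $\psi_\tau$ and $q_\tau$ extend holomorphically
to $\D(0,\eta)$ and are jointly continuous on $I\times\D(0,\eta)$. Each
$\psi_\tau$ is univalent there, and maps $\{1\le|z|<\eta\}$ into
$\calS_\tau\cap\{\hDelta Q>0\}$.
\end{lem}

For a single $\tau$, this is Schwarz reflection together with (iv). The
dependence on $\tau$ is checked in Subsection~\ref{ss:unif}. We now drop the
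subscript $\tau$ from $\varphi,\psi,\calQ,q$, and put
\[
R(z)=Q(\psi(z))-\Re q(z)-\tau\log|z|,\qquad
\Vop[g]=\varphi'\varphi^n\e^{m\calQ}\,g\circ\varphi .
\]
The operator $\Vop$ maps the holomorphic functions on $\D(0,\eta)$ bijectively
onto those on $\psi(\D(0,\eta))$ which vanish to order at least $n$ at $w_0$.
As $n=\tau m$, a change of variables shows that it is an isometry from
$L^2(X,\e^{-2mR}\diffA)$ onto $L^2(\psi(X),\e^{-2mQ}\diffA)$ for measurable
$X\subset\D(0,\eta)$.

By \eqref{eq:Qhat}, $R=(Q-\hat Q_\tau)\circ\psi$ on $\bar\D$. Hence $R>0$ in
$\D$, while $R$ and its gradient vanish on $\T$. Let $Q(z,w)$ be the
polarization of $Q$ near the curves $\Gamma_\tau$, that is, the function
holomorphic in $(z,\bar w)$ with $Q(z,z)=Q(z)$. The polarization of $R$ is
given by
\[
2R(z,w)=2Q(\psi(z),\psi(w))-q(z)-\overline{q(w)}-\tau\log(z\bar w).
\]
Thus $R((1+t)\zeta,1/\bar\zeta)$ is holomorphic in $(t,\zeta)$ on a fixed
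neighborhood of $\{0\}\times\T$, and depends continuously on $\tau$. At $t=0$
it vanishes together with its $t$-derivative for $\zeta\in\T$, and so for all
$\zeta$ near $\T$. Therefore
$2R((1+t)\zeta,1/\bar\zeta)=t^2a(t,\zeta)$ with $a$ holomorphic. In particular,
\begin{equation}\label{eq:Ra}
2R(z)=t^2a(t,1/\bar z),\qquad t=|z|^2-1,
\end{equation}
for $z$ near $\T$. Applying $\hDelta$, we find that
\begin{equation}\label{eq:a0}
a(0,\cdot)=\hDelta R=|\psi'|^2(\hDelta Q)\circ\psi>0\quad\text{on }\T.
\end{equation}
By compactness, we may fix $\rho\in(1,\eta)$ and $\delta>0$, with
$1-2\delta>1/\rho$ and hence $1+2\delta<\rho$, such that $a$ is holomorphic and
\begin{equation}\label{eq:abound}
c\le\Re a\le|a|\le C\quad\text{for }|t|<2\delta,\quad
\zeta\in\Ann:=\{1/\rho<|\zeta|<\rho\}.
\end{equation}
Let $D$ be the disk $\{|z|^2<1+\delta\}$, and let $\|\cdot\|_{mR}$ be the norm
of $L^2(D,\e^{-2mR}\diffA)$. We have
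\begin{equation}\label{eq:Rbound}
R\ge c(|z|-1)^2\ \text{ on }D,\qquad
R\le C(|z|-1)^2\ \text{ if }\big||z|^2-1\big|\le\delta.
\end{equation}
In the band $||z|^2-1|\le\delta$ this follows from \eqref{eq:Ra} and
\eqref{eq:abound}. For $|z|^2\le1-\delta$, the lower bound holds because $R$
is positive and lower semicontinuous in $(\tau,z)$.

\begin{lem}\label{lem:point}
If $g$ is holomorphic on $D$ and $1\le r\le1+\delta/4$, then
\[
\max_{|z|\le r}|g(z)|\le Cm^{\frac12}\e^{Cm(r-1)^2}\|g\|_{mR}.
\]
\end{lem}

\begin{proof}
By the maximum principle, we may take $|z|=r$. Then
$|g(z)|^2\le m\int_{\D(z,m^{-1/2})}|g|^2\diffA$, and on this disk
$mR\le Cm(r-1)^2+C$ by \eqref{eq:Rbound}.
\end{proof}

\subsection{The shift of contours}
Fix a smooth function $\theta:\R\to[0,1]$ which is supported in
$(-\delta,\delta)$ and equals $1$ on $[-\delta/2,\delta/2]$. For $F$
holomorphic on $\D(0,\rho)$ and $h\in\R$, put
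\begin{equation}\label{eq:T}
\Top_h[F](\zeta)=\int_\R\theta(hx)\,F((1+hx)\zeta)\,
\e^{-x^2a(hx,\zeta)}\diff x,\qquad\zeta\in\T.
\end{equation}
The following exact identity is the main point of the proof.

\begin{lem}\label{lem:shift}
If $F$ and $g$ are holomorphic on $\D(0,\rho)$ and $h=m^{-\frac12}$, then
\[
m^{\frac12}\int_D\theta(|z|^2-1)\,F\bar g\,\e^{-2mR}\diffA
=\int_\T\Top_h[F]\,\bar g\,\diffs.
\]
\end{lem}

\begin{proof}
Fix a real $t$ with $|t|<\delta$. The function
\[
\Phi_t(\zeta)=F((1+t)\zeta)\,\overline{g(1/\bar\zeta)}\,\e^{-mt^2a(t,\zeta)}
\]
is holomorphic on the closed annulus between $\T$ and the circle
$|\zeta|=(1+t)^{-1/2}$, so it has the same mean over these two circles. On the
circle $|z|^2=1+t$ we have $1/\bar z=z/(1+t)$, and \eqref{eq:Ra} gives
$F\bar g\,\e^{-2mR}=\Phi_t(z/(1+t))$. Hence the mean of $F\bar g\,\e^{-2mR}$
over that circle equals
\[
\int_\T\Phi_t\,\diffs=\int_\T F((1+t)\zeta)\,\e^{-mt^2a(t,\zeta)}\,
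\overline{g(\zeta)}\,\diffs(\zeta).
\]
In polar coordinates, $\diffA$ is $\diff t$ times the normalized angular
measure. It remains to integrate against $m^{1/2}\theta(t)\diff t$ and to
substitute $t=hx$.
\end{proof}

For $k\ge0$, we define a holomorphic function on $\Ann$ by
\begin{equation}\label{eq:Lk}
\Lop_k[F](\zeta)=\frac{\Gamma(k+\frac12)}{(2k)!}\,\partial_t^{2k}
\bigg(\frac{F((1+t)\zeta)}{a(t,\zeta)^{k+\frac12}}\bigg)\bigg|_{t=0},
\end{equation}
with the principal branch of the power. These are the classical coefficients
of Laplace's method.

\begin{lem}\label{lem:taylor}
For each $N\ge0$, we have
\[
\Top_h[F]=\sum_{k=0}^Nh^{2k}\Lop_k[F]
+\Ordo\Big(h^{2N+2}\sup_{\D(0,1+2\delta)}|F|\Big)\quad\text{on }\T.
\]
\end{lem}

\begin{proof}
We may assume that the supremum is $1$. By \eqref{eq:abound} and the Cauchy
estimates, each $h$-derivative of the integrand in \eqref{eq:T} is bounded by a
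fixed polynomial in $|x|$ times $\e^{-cx^2}$. So $\Top_h[F](\zeta)$ is a smooth
function of $h\in\R$, each of whose derivatives is uniformly bounded. It is
even in $h$, as the substitution $x\mapsto-x$ shows. Its derivative of order
$2k$ at $h=0$ is
\[
\partial_t^{2k}\int_\R x^{2k}F((1+t)\zeta)\,\e^{-x^2a(t,\zeta)}\diff x\,
\Big|_{t=0}=(2k)!\,\Lop_k[F](\zeta).
\]
Now apply Taylor's formula.
\end{proof}

\subsection{An approximately reproducing kernel}
The function $\frac14\log(a(0,\zeta)/\pi)$ is holomorphic on $\Ann$ and real
on $\T$. Let $\sum_kb_k\zeta^k$ be its Laurent series, and put
$E(\zeta)=\exp(b_0+2\sum_{k>0}b_k\zeta^k)$. Then $E$ is holomorphic and
zero-free on $\D(0,\rho)$, $E(0)>0$, and
\begin{equation}\label{eq:E}
|E|=\pi^{-\frac14}(\hDelta R)^{\frac14},\qquad\Lop_0[F]=|E|^{-2}F
\qquad\text{on }\T.
\end{equation}
Let $\Pop$ be the orthogonal projection of $L^2(\T)$ onto the Hardy space
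$H^2$, and define
\begin{equation}\label{eq:rec}
F_0=E,\qquad F_j=-E\,\Pop[\bar EG_j],\quad\text{where}\quad
G_j=\sum_{k=1}^j\Lop_k[F_{j-k}],\quad j\ge1.
\end{equation}
All the $F_j$ are holomorphic on the same disk $\D(0,\rho)$. Indeed, if this
holds for $F_0,\ldots,F_{j-1}$, then $\bar EG_j$ extends holomorphically from
$\T$ to $\Ann$ as $\overline{E(1/\bar\zeta)}\,G_j(\zeta)$, and $\Pop$ discards
the negative powers of its Laurent series. By the same induction and the Cauchy
estimates, each $F_j$ is bounded on compact subsets of $\D(0,\rho)$, uniformly
in $\tau$.

Let $\chi\in C_c^\infty(D)$ be equal to $1$ on $\D$ and to $\theta(|z|^2-1)$
off $\D$.

\begin{prop}\label{prop:repr}
Fix $N\ge0$, and put $F=\sum_{j=0}^Nm^{-j}F_j$. For all $g$ holomorphic on
$\D(0,\rho)$,
\[
m^{\frac12}\int_D\chi\,g\bar F\,\e^{-2mR}\diffA
=\frac{g(0)}{E(0)}+\Ordo\Big(m^{-N-1}\max_\T|g|\Big).
\]
\end{prop}

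\begin{proof}
Let $h=m^{-1/2}$. By Lemma~\ref{lem:taylor}, \eqref{eq:E} and \eqref{eq:rec},
we have on $\T$ that
\begin{align*}
\Top_h[F]&=\Lop_0[F_0]+\sum_{j=1}^Nm^{-j}\big(\Lop_0[F_j]+G_j\big)
+\Ordo(m^{-N-1})\\
&=\frac1{\bar E}\bigg\{1+\sum_{j=1}^Nm^{-j}
\big(\bar EG_j-\Pop[\bar EG_j]\big)\bigg\}+\Ordo(m^{-N-1}).
\end{align*}
The terms of the last sum are orthogonal to $g/E\in H^2$, so
\[
\int_\T g\,\overline{\Top_h[F]}\,\diffs=\frac{g(0)}{E(0)}
+\Ordo\Big(m^{-N-1}\max_\T|g|\Big).
\]
By Lemma~\ref{lem:shift}, this is the assertion with $\theta(|z|^2-1)$ in place
of $\chi$. The two cut-offs differ only where $|z|^2\le1-\delta/2$. There
$R\ge c$ and $|g|\le\max_\T|g|$, so the change is absorbed by the error term.
\end{proof}

\subsection{The $\bar\partial$-correction and the proof of the expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K\in A^2_{mQ,n}$ be determined by
\begin{equation}\label{eq:K}
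\langle f,K\rangle_{mQ}=\frac{\Vop^{-1}[f](0)}{E(0)},\qquad f\in A^2_{mQ,n}.
\end{equation}
The right-hand side is a positive multiple of $f^{(n)}(w_0)$, so
$\kernel_{m,n}=K/\|K\|_{mQ}$ provided that $K\ne0$. Let $F$ be as in
Proposition~\ref{prop:repr}, with $N$ to be chosen later, and put
$U=m^{1/2}\Vop[\chi F]$, extended by zero off $\psi(D)$.

\medskip\noindent{\sc Step 1. The norm estimate.}
Apply Proposition~\ref{prop:repr} to $g=\Vop^{-1}[f]$, and bound $\max_\T|g|$
by Lemma~\ref{lem:point} with $r=1$. As $\Vop$ is an isometry, we obtain
\begin{equation}\label{eq:weak}
|\langle f,U-K\rangle_{mQ}|\le Cm^{-N-\frac12}\|f\|_{mQ},\qquad f\in A^2_{mQ,n}.
\end{equation}
The function $\bar\partial U$ is supported in the image under $\psi$ of the
band $\delta/2\le|z|^2-1\le\delta$. Near that set, $\hat Q_\tau=Q$ and
$\hDelta Q\ge c$ by Lemma~\ref{lem:collar}, and
$|\bar\partial U|\e^{-mQ}\le C\e^{-cm}$ by \eqref{eq:Rbound}. Thus
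\eqref{eq:horm} with $\phi=2m\hat Q_\tau$ gives a solution of
$\bar\partial u=\bar\partial U$ with
\[
\|u\|_{mQ}^2\le\int_\C|u|^2\e^{-2m\hat Q_\tau}\diffA\le C\e^{-cm}.
\]
Near $w_0$, the function $u$ is holomorphic and $\e^{-2m\hat Q_\tau}$ is
comparable to $|z-w_0|^{-2n}$, so $u$ vanishes to order at least $n$ there.
Hence $f=U-u-K$ belongs to $A^2_{mQ,n}$, and \eqref{eq:weak} yields
\[
\|f\|_{mQ}^2=\langle f,U-K\rangle_{mQ}-\langle f,u\rangle_{mQ}
\le Cm^{-N-\frac12}\|f\|_{mQ}.
\]
It follows that
\begin{equation}\label{eq:strong}
\|K-U\|_{mQ}=\Ordo(m^{-N-\frac12}).
\end{equation}

\medskip\noindent{\sc Step 2. The pointwise estimate.}
Put $\Omega_\tau^\circledast=\psi(D)$. By Lemma~\ref{lem:collar}, $\psi$ is
bi-Lipschitz on $\bar D$, uniformly in $\tau$. So for large $m$ we have
$\Omega_{\tau,m}\subset\Omega_\tau^\circledast$ and
\begin{equation}\label{eq:sandwich}
\D(0,1+cA\epsilon_m)\subset\varphi(\Omega_{\tau,m})\subset
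\D(0,1+CA\epsilon_m).
\end{equation}
Write $K=m^{1/2}\Vop[F+g]$ on $\Omega_\tau^\circledast$, with $g$ holomorphic
on $D$. By \eqref{eq:strong} and \eqref{eq:Rbound},
\[
\|g\|_{mR}\le m^{-\frac12}\|K-U\|_{mQ}+\|(1-\chi)F\|_{mR}=\Ordo(m^{-N-1}).
\]
Lemma~\ref{lem:point} now gives $g=\Ordo(m^{-N-\frac12+C_0A^2})$ on
$\varphi(\Omega_{\tau,m})$, where $C_0$ depends on neither $N$ nor $A$. We
choose $N\ge\kappa+1+C_0A^2$, so that $g=\Ordo(m^{-\kappa-1})$ on this set.

\medskip\noindent{\sc Step 3. Normalization.}
Taking $f=K$ in \eqref{eq:K}, we find that
\[
\|K\|_{mQ}^2=m^{\frac12}\,\frac{F(0)+g(0)}{E(0)}
=m^{\frac12}\big(1+\Ordo(m^{-1})\big).
\]
In particular, $K\ne0$. Define $B_j$ by the identity of formal power series
\begin{equation}\label{eq:Bj}
\sum_{j\ge0}s^jB_j=\bigg(1+\sum_{j\ge1}s^j\frac{F_j(0)}{E(0)}\bigg)^{-\frac12}
\sum_{j\ge0}s^jF_j.
\end{equation}
Then $B_0=E$, and $B_j$ is a linear combination of $F_0,\ldots,F_j$ which does
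not depend on $N$. On $\Omega_{\tau,m}$, we get
\[
\kernel_{m,n}=m^{\frac14}\Big(\frac{F(0)+g(0)}{E(0)}\Big)^{-\frac12}\Vop[F+g]
=m^{\frac14}\Vop\bigg[\sum_{j=0}^\kappa m^{-j}B_j+\Ordo(m^{-\kappa-1})\bigg].
\]
This is \eqref{eq:main} with $\calB_{j,\tau}=(\varphi')^{1/2}B_j\circ\varphi$,
where the square root is positive at $w_0$. The stated properties of
$\calB_{0,\tau}$ follow from those of $E$; see \eqref{eq:E} and \eqref{eq:a0}.

Finally, \eqref{eq:Rbound} and \eqref{eq:sandwich} show that the integral of
$|U|^2\e^{-2mQ}$ over $\C\setminus\Omega_{\tau,m}$ is $\Ordo(m^{1-c_0A^2})$,
where $c_0>0$ depends on neither $N$ nor $A$. Since $\|K\|_{mQ}\ge1$, it
follows from \eqref{eq:strong} that
\[
\int_{\C\setminus\Omega_{\tau,m}}|\kernel_{m,n}|^2\e^{-2mQ}\diffA
=\Ordo\big(m^{1-c_0A^2}+m^{-2N-1}\big).
\]
This gives \eqref{eq:mass} as soon as $c_0A^2\ge\kappa+1$.
\end{proof}

\section{General area forms and the geometric assumptions}\label{s:compl}

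\subsection{A conformal factor in the area form}
The same proof gives the extension in \cite[Theorem~3.2.1]{HWoff}.

\begin{thm}
Let $Q$ be $(I,w_0)$-admissible. Let $V$ be positive and continuous on $\C$,
real-analytic near each $\Gamma_\tau$, and such that $V\le C(1+|z|^2)^M$ for
some $M\ge0$. Then Theorem~\ref{thm:main} holds for the measure
$\e^{-2mQ}V\diffA$, with
$|\calB_{0,\tau}|=\pi^{-1/4}(\hDelta Q)^{1/4}V^{-1/2}$ on $\Gamma_\tau$.
\end{thm}

\begin{proof}
Put $W=V\circ\psi$, and choose $\rho$ and $\delta$ so that the polarized
function $W((1+t)\zeta,1/\bar\zeta)$ also obeys the bounds \eqref{eq:abound}.
Insert it as a factor next to $F((1+t)\zeta)$ in $\Phi_t$, $\Top_h$ and
$\Lop_k$. Now $\Lop_0[F]=(\pi/\hDelta R)^{1/2}WF$ on $\T$, so we take $E$ with
$|E|=\pi^{-1/4}(\hDelta R)^{1/4}W^{-1/2}$ there. As $c\le W\le C$ on $D$, the
only other change is the choice of $\phi$ in Step~1. Let $\mu$ be the image
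under $\psi$ of a fixed probability measure with density in
$C_c^\infty(D\setminus\bar\D)$, and put
\[
\phi(z)=2m\hat Q_\tau(z)-M\int\log|z-w|^2\diff\mu(w).
\]
For large $m$ we have $\hDelta\phi\ge cm$ on $\psi(D\setminus\bar\D)$, and
$\phi$ is subharmonic on $\C$. The integral equals $\log(1+|z|^2)+\Ordo(1)$.
Hence $V\e^{-2mQ}\le C\e^{-\phi}$ on $\C$, while $\phi=2m\hat Q_\tau+\Ordo(1)$
on $\psi(D)$. So \eqref{eq:horm} gives a correction $u$ with the same
properties as before.
\end{proof}

\subsection{Uniformity in the parameter}\label{ss:unif}
We use the classical Schwarz function of the free boundary; compare
\cite{Sakai}.

\begin{proof}[Proof of Lemma~\ref{lem:collar}]
{\sc The continuation.}
Rad\'o's theorem \cite[Theorem~2.11]{Pom} says that uniform convergence of
parametrized Jordan curves implies uniform convergence on $\bar\D$ of the
normalized Riemann maps. By (iii), $\psi_\tau$ is therefore jointly continuous
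on $I\times\bar\D$. Put $p_\tau=(\partial\hat Q_\tau)\circ\psi_\tau$. The
function $\zeta p_\tau(\zeta)$ is holomorphic in $\D$ with boundary values
$\zeta\,\partial Q(\psi_\tau(\zeta))$, so by the maximum principle it is jointly
continuous on $I\times\bar\D$ as well.

Let $X$ be the compact set $\bigcup_{\tau\in I}\Gamma_\tau$. The holomorphic map
$(z,\bar w)\mapsto(z,\partial_zQ(z,w))$ is injective on
$\{(z,\bar z):z\in X\}$, with Jacobian $\hDelta Q\ne0$ there. It is thus
invertible near this set, and we get a function $\Sigma$, holomorphic near
$\{(z,\partial Q(z)):z\in X\}$, with $\Sigma(z,\partial Q(z))=\bar z$ for
$z\in X$. By uniform continuity, $\sigma_\tau=\Sigma(\psi_\tau,p_\tau)$ is
defined on an annulus $1/\eta<|\zeta|\le1$ independent of $\tau$. It is
holomorphic in the interior and equals $\bar\psi_\tau$ on $\T$. Hence
$\overline{\sigma_\tau(1/\bar\zeta)}$ continues $\psi_\tau$ to $\D(0,\eta)$,
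with joint continuity.

The divided difference $(\psi_\tau(\zeta)-\psi_\tau(\zeta'))/(\zeta-\zeta')$ is
jointly continuous, and it has no zeros on $I\times\bar\D\times\bar\D$ since
each $\Gamma_\tau$ is a real-analytic Jordan curve. After decreasing $\eta$,
the maps $\psi_\tau$ are therefore univalent, $(\hDelta Q)\circ\psi_\tau>0$ for
$1\le|\zeta|<\eta$, and $Q(\psi_\tau(\zeta),\psi_\tau(1/\bar\zeta))$ is
holomorphic for $1/\eta<|\zeta|<\eta$. If $\sum_kd_k\zeta^k$ is the Laurent
series of the last function, then $q_\tau=d_0+2\sum_{k>0}d_k\zeta^k$. This
proves the claims about $q_\tau$.

\medskip\noindent{\sc The other components.}
We show, using only (i)--(iii), that the set
$Y_\tau=\C\setminus(\calS_\tau\cup\Omega_\tau)$ does not depend on $\tau$.
Since $\hat Q_\tau\le\hat Q_{\tau_0}$, we have
$\calS_\tau\subset\calS_{\tau_0}$ and $\Omega_{\tau_0}\subset\Omega_\tau$.
Consider the function equal to $\hat Q_\tau$ on $\Omega_\tau$ and to
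$\hat Q_{\tau_0}$ elsewhere. It is continuous across $\Gamma_\tau$, and it
majorizes $\hat Q_\tau$ with equality on $\Gamma_\tau$, so it is subharmonic.
It then competes in the definition of $\hat Q_\tau$, whence
$\hat Q_\tau=\hat Q_{\tau_0}$ off $\Omega_\tau$ and
$Y_\tau=Y_{\tau_0}\setminus\Omega_\tau$. A point of $Y_{\tau_0}$ lies outside
$\Gamma_{\tau_0}$ and on none of the curves $\Gamma_\tau$. By continuity of the
winding number, it lies outside all of them. Thus $Y_\tau=Y_{\tau_0}=:Y$.

By (iv), the compact set $\bigcup_\tau\psi_\tau(\bar\D)$ misses $\bar Y$. So
does $\bigcup_\tau\psi_\tau(\D(0,\eta))$ if $\eta$ is close to $1$, and then
$\psi_\tau$ maps $\{1\le|z|<\eta\}$ into $\calS_\tau$.
\end{proof}

\subsection{Touching components}\label{ss:touch}
Nothing above depends on this subsection. It explains why condition (iv) must
be read into the statement in \cite{HWoff}.

\begin{prop}
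Assume {\rm(i)--(iii)} of Definition~\ref{def:adm}. Then the condition in
{\rm(iv)} holds for $\tau_0\le\tau<\tau_1$. For $\tau=\tau_1$ it may fail, and
so may \eqref{eq:main}.
\end{prop}

\begin{proof}
For $\tau<\tau_1$, the function $\hat Q_\tau-\hat Q_{\tau_1}$ is positive and
harmonic in $\Omega_\tau\setminus\{w_0\}$. At a point of
$\Gamma_\tau\cap\calS_{\tau_1}$ it would vanish along with its gradient, which
Hopf's lemma forbids. So $\bar\Omega_\tau$ lies in the open set
$\Omega_{\tau_1}$, which misses $Y$. This proves the first claim.

The counterexample is modeled on the critical case of \cite{BBLM}. Take
$Q\in C^2(\C)$ with $Q=\frac12|z|^2$ for $|z|\le2$, with $Q>\frac12+\log|z|$ for
$|z|>1$, and with $Q=\log|z|+\Ordo(1)$ at infinity. Let $w_0=\frac12$ and
$I=[\frac18,\frac14]$. Then $\Omega_\tau=\D(\frac12,\sqrt\tau)$ and
$\calS_\tau=\bar\D\setminus\Omega_\tau$. Indeed, the function which equals
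$\frac12+\log|z|$ off $\bar\D$, equals $Q$ on $\bar\D\setminus\Omega_\tau$, and
equals $\frac12\Re z-\frac18+\frac\tau2+\tau\log(|z-\frac12|/\sqrt\tau)$ on
$\Omega_\tau$ is a subharmonic minorant of $Q$, and it dominates all competitors
by the maximum principle. So (i)--(iii) hold, but $\Gamma_{1/4}$ touches $\T$.

Suppose that \eqref{eq:main} holds for $\tau=\frac14$, $m=4n$, and all $A$. Then
$\kernel_{m,n}=(1+\Ordo(m^{-1}))f$ on $\Omega_{\tau,m}$, where
\[
f(z)=(2m/\pi)^{\frac14}(2z-1)^n\e^{mz/2}.
\]
With $y=|2z-1|^2$, we have $|f|^2\e^{-m|z|^2}=(2m/\pi)^{1/2}(y\e^{1-y})^n$. For
large $A$, Stirling's formula shows that this density has mass
$1+\Ordo(m^{-1})$ on $\Omega_{\tau,m}$ and mass $\Ordo(m^{-1})$ off it. As
$\kernel_{m,n}$ has norm $1$, its mass off $\Omega_{\tau,m}$ is $\Ordo(m^{-1})$
too. Put $g=\kernel_{m,n}-f$, and integrate the mean value inequality
\[
|g(z)|^2\e^{-m|z|^2}\le Cm\int_{\D(z,m^{-1/2})}|g(w)|^2\e^{-m|w|^2}\diffA(w)
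\]
over the part of $\T$ at distance at least $2A\epsilon_m$ from $\Omega_\tau$. On
the rest of $\T$, use \eqref{eq:main} with $2A$ in place of $A$. The result is
$\|g\|_{L^2(\T)}=\Ordo(m^{-1/4}\e^{m/2})$. By the growth of $Q$, the root
function is a polynomial of degree less than $m$. Taking the $m$-th Fourier
coefficient of $g$, we conclude that
\[
\int_\T H^n\diffs=\Ordo(n^{-\frac12}),\qquad H(z)=(2z-1)\,\e^{2(z-1)}z^{-4}.
\]
However, $|H|<1$ on $\T\setminus\{1\}$, and near $z=1$ we have $\log H=w^3$ in a
local coordinate $w=(4/3)^{1/3}(z-1)+\Ordo((z-1)^2)$. The endpoints of a short
arc of $\T$ around $1$ therefore lie in the sectors
$\pi/6<\pm\arg w<\pi/2$, where $\Re w^3<0$. Moving this arc to the rays
$\arg w=\pm\pi/3$, we see that $n^{1/3}\int_\T H^n\diffs$ tends to a nonzero
multiple of $\int_0^\infty\e^{-x^3}\diff x$. This is a contradiction.
\end{proof}

\end{document}
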